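\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}

\begin{document}

\title{On the largest coverage class for DDM-credible sets\\ with oracle radial rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the inverse signal-in-white-noise model we study confidence balls whose radius is of the order of the local oracle rate at every point of $\ell_2$. For mildly ill-posed problems, Belitser (2017) constructed such a ball with coverage under the \emph{excessive bias restriction} (EBR). We construct a \emph{data dependent measure} (DDM) whose credible ball has oracle size for every degree of ill-posedness, and has coverage under a condition strictly weaker than EBR. We then give an explicit condition, the \emph{exposed tail condition}, which is necessary and sufficient for the existence of an oracle-size confidence ball over a class of parameters that is invariant under sign changes and permutations within resolution levels. Our credible ball works for all such classes. It follows that the window $[n,\rho n]$ in the polished tail condition can be widened to order $n^{(4p+2)/(4p+1)}$ and no further, where $p$ is the degree of ill-posedness. We also close the gap between the necessary and the sufficient self-similarity conditions of Nickl and Szab\'o (2016). Without invariance, no largest class exists.
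\end{abstract}

\noindent{\small\textit{MSC2020 subject classification:} primary 62G15; secondary 62C20.}

\section{Introduction}

Let the data $X=(X_i,\,i\in\mathbb N)\sim\PP_\theta$ be given by
\begin{equation}\label{model}
X_i=\theta_i+\sigma_i\xi_i,\qquad \sigma_i=\varepsilon\kappa_i,\qquad 1=\kappa_1\le\kappa_2\le\ldots,
\end{equation}
with independent standard normal $\xi_i$. The parameter $\theta\in\ell_2$ is unknown, whereas $\varepsilon>0$ and $\kappa=(\kappa_i)$ are known. The case $\kappa_i=i^p$, $p\ge0$, is called \emph{mildly ill-posed}, and $p=0$ is the \emph{direct} case. Put
\[
S(n)=\sum_{i\le n}\kappa_i^2,\qquad V(n)=\sum_{i\le n}\kappa_i^4,\qquad b(n)=b(n,\theta)=\sum_{i>n}\theta_i^2 .
\]
The \emph{oracle rate} $r(\theta)$ is defined by the smallest risk of a projection estimator:
\begin{equation}\label{oracle}
r^2(\theta)=\min_{n\in\mathbb N}\{\varepsilon^2S(n)+b(n,\theta)\}.
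\end{equation}
Let $B(\tilde\theta,\tilde r)$ be the closed $\ell_2$-ball with data dependent center $\tilde\theta$ and radius $\tilde r$. We work in the optimality framework of Belitser \cite{Bel}, which consists of a \emph{coverage relation} over a set $\Theta$ and a \emph{size relation} over the whole space:
\begin{equation}\label{frame}
\sup_{\theta\in\Theta}\PP_\theta\big(\theta\notin B(\tilde\theta,C\tilde r)\big)\le\alpha_1,\qquad
\sup_{\theta\in\ell_2}\PP_\theta\big(\tilde r\ge c\,r(\theta)\big)\le\alpha_2 .
\end{equation}
The constants $C,c$ must not depend on $\varepsilon$. The size relation yields adaptive minimax rates over many smoothness scales at once, including general ellipsoids and hyperrectangles; see \cite{Bel}. One cannot take $\Theta=\ell_2$ in \eqref{frame}; see \cite{Li,Bar04,CL06,RvdV}. This leads to the question studied here:
\begin{center}\emph{Over which sets $\Theta$ can a ball of oracle size have coverage?}\end{center}

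The known sufficient conditions form a chain: self-similarity \cite{PT,SVZ}, the polished tail condition of Szab\'o, van der Vaart and van Zanten \cite{SVZ}, and the \emph{excessive bias restriction} (EBR). The main theorem of \cite{Bel} establishes \eqref{frame} under EBR in the mildly ill-posed case, for a credible ball of a certain \emph{data dependent measure} (DDM). Later papers carried the last two conditions to other models and structures; see \cite{BN,RS} and the recent account in \cite{Ohn}. To our knowledge, EBR is still the weakest condition under which \eqref{frame} has been proved for the model \eqref{model}.

On the necessity side, the closest work is by Nickl and Szab\'o \cite{NS}; for confidence bands see \cite{Bull}. They consider the direct case, minimax rates over a bounded range of Sobolev smoothness $s$, and self-similarity over the wide windows $[N^{1-\omega},N]$. They prove that $\omega<s/(2s+1/2)$ is sufficient and that $\omega\le1/2$ is necessary.

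In Section \ref{sec_general} we derive a general inequality between the coverage and the size of an arbitrary ball. In Section \ref{sec_model} we construct a new DDM and introduce the \emph{hidden bias restriction} (HBR). Theorem \ref{th_upper} establishes \eqref{frame} under HBR, for every sequence $\kappa$ and with absolute constants. In the mildly ill-posed case EBR implies HBR, but not conversely, so this strengthens the main theorem of \cite{Bel}.

Our main result, Theorem \ref{th_main}, answers the above question for all sets $\Theta$ that do not depend on $\varepsilon$ and do not distinguish between the signs or the positions of coefficients within a resolution level. For such a set, \eqref{frame} can be fulfilled by some ball if and only if $\Theta$ satisfies an explicit \emph{exposed tail condition}, and then it is fulfilled by our credible ball. We deduce the widest possible window in the polished tail condition, and we show that the exact threshold in the problem of \cite{NS} is $\omega=1/2$, endpoint included. Proposition \ref{prop_limits} shows that there is no result of this form for sets without symmetry, or at a single noise level. The proofs of Theorems \ref{th_upper} and \ref{th_lower} and of Propositions \ref{prop_incl} and \ref{prop_limits} are in Section \ref{sec_proofs}.

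Several ingredients are borrowed. That a squared norm is easier to estimate than the vector itself underlies the confidence sets of \cite{Li,Bar04,CL06,RvdV,BuN,NS}. Thresholded estimators of quadratic functionals appear in \cite{CL05,CCT}, and our selection rule has the form introduced in \cite{GL}. The lower bound rests on the second moment method of minimax testing \cite{IS,Bar02}; for the role of $V(n)$ in testing, see \cite{LLM}.

\section{General bound on coverage and size}\label{sec_general}

The framework \eqref{frame} puts no requirement on the center when $\theta\notin\Theta$. A lower bound must therefore show both that a perturbation of the parameter cannot be detected and that its direction cannot be guessed. One exponential moment gives both.

\begin{proposition}\label{prop_general}
Let $u\in\ell_2$, $h>0$, and let $\zeta,\zeta'$ be independent with a common symmetric law $\pi$ on $\{z\in\ell_2:\|z\|^2=h\}$. Put
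\[
W=\sum_i\zeta_i\zeta_i'/\sigma_i^2,\qquad \Delta=(\EE e^{2W}-1)^{1/4}.
\]
Then, for every ball $B=B(\tilde\theta,\tilde r)$ and every $\eta\in(0,1)$,
\[
2\int\PP_{u+z}(u+z\notin B)\,\pi(dz)+\PP_u(\tilde r^2>\eta h)\ge1-2\eta-2\Delta .
\]
\end{proposition}

\begin{proof}
Let $\Lambda_z=d\PP_{u+z}/d\PP_u$, $\bar\Lambda=\int\Lambda_z\,\pi(dz)$ and $G=\int z\Lambda_z\,\pi(dz)$. We have $\EE_u\Lambda_z\Lambda_{z'}=\exp(\sum_iz_iz_i'/\sigma_i^2)$. By symmetry $\EE W=\EE\langle\zeta,\zeta'\rangle=0$. Hence $\EE e^W\ge1$, $\EE(e^W-1)^2\le\Delta^4$, and
\[
\EE_u(\bar\Lambda-1)^2=\EE(e^W-1)\le\Delta^2,\qquad
\EE_u\|G\|^2=\EE\big[\langle\zeta,\zeta'\rangle(e^W-1)\big]\le h\Delta^2 .
\]
Let $A=\{\tilde r^2>\eta h\}$. Suppose that $A$ does not occur and that $u+z_0\in B$ for some $z_0$ with $\|z_0\|^2=h$. For $\|z\|^2=h$, the quantity $1+\langle z,z_0\rangle/h$ is nonnegative, and it is at least $2(1-\eta)$ if $u+z\in B$. It follows that in all cases
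\[
2(1-\eta)\int\mathrm 1\{u+z\in B\}\Lambda_z\,\pi(dz)\le\bar\Lambda+h^{-1/2}\|G\|+\bar\Lambda\,\mathrm 1_A .
\]
The $\PP_u$-expectation of the right side is at most $1+\PP_u(A)+2\Delta$. That of the integral is $\int\PP_{u+z}(u+z\in B)\,\pi(dz)$, and the claim follows.
\end{proof}

\section{Credible balls in the inverse model}\label{sec_model}

\subsection{Coverable and symmetric classes}

Unless stated otherwise, $\kappa$ is an arbitrary sequence as in \eqref{model}. We write $x_+=\max\{x,0\}$ and $\log_+x=(\log x)_+$. The \emph{energy} of $\theta$ on a set $H\subseteq\mathbb N$ is $\sum_{i\in H}\theta_i^2$. Note that $\kappa_n^4\le V(n)\le S^2(n)$ and $r(\theta)\ge\varepsilon$.

A set $\Theta\subseteq\ell_2$ is called \emph{coverable} if there are $C,c>0$ and levels with $2\alpha_1+\alpha_2<1$ such that for every $\varepsilon>0$ some ball satisfies \eqref{frame}. For bounded sets and for cones it makes no difference to require this only for $\varepsilon\le\varepsilon_0$. In the first case use a fixed ball containing $\Theta$ when $\varepsilon>\varepsilon_0$, and in the second case rescale the data.

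We call $\Theta$ \emph{symmetric} if, for some $K\ge1$ and some partition of $\mathbb N$ into finite intervals $H$, called \emph{blocks}, one of the following conditions holds. Here $\kappa_H=\min_{i\in H}\kappa_i$.
\begin{itemize}
\item[(S1)] Membership of $\theta$ in $\Theta$ depends only on the energies of $\theta$ on the blocks, and $V(\max H)\le K\sum_{i\in H}\kappa_i^4$ for all $H$.
\item[(S2)] $\Theta$ is invariant under all sign changes and all permutations that preserve each block, and $\max_{i\in H}\kappa_i^2\le K\kappa_H^2$ and $V(\max H)\le K|H|\kappa_H^4$ for all $H$.
\end{itemize}

\begin{remark}
The dyadic blocks $[2^j,2^{j+1})$ can be used in (S1) for every $\kappa$, with $K=2$. The invariance in (S2) is much weaker. There the dyadic blocks can be used if $\kappa_i\asymp i^p$, and the blocks $\{i:m\le i^\beta<m+1\}$ if $\kappa_i\asymp\exp(ai^\beta)$ with $0<\beta<1$. If $\inf_i\kappa_{i+1}/\kappa_i>1$, one-point blocks can be used, and (S2) is just invariance under sign changes.
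\end{remark}

\subsection{Constructing the DDM}

We estimate as much of the bias $b(n)$ as the data allow and add it to the spread of the DDM. For integers $l\ge k\ge0$, let
\begin{gather*}
\rho_k=2^k\varepsilon^2,\qquad n_k=\max\{n:S(n)\le2^k\},\\
t_{l,i}=4\log_+\big(V(i)/4^l\big),\qquad J_{k,l}=\{i>n_k:\kappa_i^2\le2^l\}.
\end{gather*}
With $\mu(t)=\EE(\xi_1^2-t)_+$, define
\begin{align*}
T_{k,l}&=\sum_{i\in J_{k,l}}\sigma_i^2\big[(X_i^2/\sigma_i^2-t_{l,i})_+-\mu(t_{l,i})\big],\\
\hat b_k&=\sup_{j\ge0}\,(T_{k,k+j}-8j\rho_{k+j})_+,\qquad \hat R=\min_{k\ge0}\,(\rho_k+\hat b_k).
\end{align*}
We show in Section \ref{sec_proofs} that these quantities are almost surely finite. Let $\hat k$ be the smallest minimizer in the definition of $\hat R$, $\hat I=n_{\hat k}$, and $\hat\theta=(X_i\mathrm 1\{i\le\hat I\},\,i\in\mathbb N)$. Our DDM is
\begin{equation}\label{ddm}
\PP(\cdot|X)=\bigotimes\nolimits_iN\Big(\hat\theta_i,\ \frac{\hat R\,\kappa_i^2}{S(\hat I)}\mathrm 1\{i\le\hat I\}\Big).
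\end{equation}
It belongs to the Gaussian family used in \cite{Bel}, but the dimension and the scale are now chosen through the bias estimates rather than the marginal likelihood. The \emph{credible ball} is $B(\hat\theta,\hat r)$, where
\[
\hat r=\inf\{s:\PP(\|\vartheta-\hat\theta\|\le s\,|X)\ge1/2\}.
\]

Under \eqref{ddm}, $\|\vartheta-\hat\theta\|^2=\hat RU$, where $U$ is a convex combination of independent $\chi_1^2$ variables. We have $\EE U=1$ and $\EE e^{-\lambda U}\le(1+2\lambda)^{-1/2}$. The choice $\lambda=1/(2q)$ gives $\PP(U\le q)\le\sqrt{eq}$. Hence
\begin{equation}\label{median}
\hat R/11\le\hat r^2\le2\hat R .
\end{equation}
Another credibility level would only change these two constants.

\subsection{Coverage and size: upper bound under HBR}

The population counterparts of $T_{k,l}$ and $\hat b_k$ are
\[
w_{k,l}=\sum_{i\in J_{k,l}}\big(\tfrac23\theta_i^2-t_{l,i}\sigma_i^2\big)_+,\qquad
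v_k=\max_{j\ge0}\,(w_{k,k+j}-16j\rho_{k+j})\ge0 .
\]
We regard $v_k$ as the visible part of the bias $b(n_k)$. For $\tau\ge1$, the \emph{hidden bias restriction} (HBR) is the condition that $\theta$ belongs to
\[
\Theta_{hb}(\tau,\varepsilon)=\big\{\theta\in\ell_2:\ b(n_k)\le\tau(\rho_k+v_k)\ \text{ for all }k\ge0\big\}.
\]
So the bias may greatly exceed the variance, as long as a fixed fraction of it is visible.

\begin{theorem}[Confidence optimality under HBR]\label{th_upper}
There is an absolute constant $C_0$ such that, for every sequence $\kappa$, all $\varepsilon,C,c>0$ and $\tau\ge1$,
\[
\sup_{\theta\in\Theta_{hb}(\tau,\varepsilon)}\PP_\theta\big(\theta\notin B(\hat\theta,C\hat r)\big)\le\frac{C_0\tau^2}{C^4},\qquad
\sup_{\theta\in\ell_2}\PP_\theta\big(\hat r\ge c\,r(\theta)\big)\le\frac{C_0}{c^4}.
\]
\end{theorem}

Next we introduce a condition that does not involve $\varepsilon$. Fix $L\ge2$. An index $i>n$ is \emph{exposed at $n$} if
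\begin{equation}\label{exposed}
V(i)\le L^2S^2(n)\qquad\text{or}\qquad
\frac{\theta_i^2}{\kappa_i^2}\ge\frac{b(n)}{LS(n)}\log\frac{V(i)}{S^2(n)} .
\end{equation}
An exposed index is of the \emph{first kind} if the first inequality holds, and of the \emph{second kind} otherwise. Indices of the first kind are near enough to be seen collectively, and those of the second kind are large enough to survive thresholding. The \emph{exposed tail} class is
\[
\Theta_{et}(L)=\Big\{\theta\in\ell_2:\ b(n)\le L\sum_{i\text{ exposed at }n}\theta_i^2\ \text{ for all }n\in\mathbb N\Big\}.
\]
The \emph{wide polished tail} class $\Theta_{wt}(L)\subseteq\Theta_{et}(L)$ is defined in the same way with indices of the first kind only.

For an index of the second kind the logarithm in \eqref{exposed} exceeds $1$, and $\theta_i^2\le b(n)$. For an index of the first kind $\kappa_i^4\le L^2S^2(n)$. Thus, if $b(n)>0$,
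\begin{equation}\label{kappa_small}
\kappa_i^2\le LS(n)\quad\text{for every $i$ exposed at $n$.}
\end{equation}

Finally, recall the EBR class of \cite{Bel}. With $\bar I$ a minimizer of $I\varepsilon^2+\sum_{i>I}\theta_i^2/\kappa_i^2$ over $I\in\mathbb N$, it is
\[
\Theta_{eb}(\tau_0,\varepsilon)=\{\theta\in\ell_2:\ b(\bar I)\le\tau_0\,\varepsilon^2S(\bar I)\}.
\]

\begin{proposition}\label{prop_incl}
The following inclusions hold for all $\varepsilon>0$.
\begin{itemize}
\item[(i)] $\Theta_{et}(L)\subseteq\Theta_{hb}\big(96L^2\log_2(2L),\varepsilon\big)$.
\item[(ii)] Suppose $\sqrt{V(n)}\log V(n)=o(S(n))$, as in the mildly ill-posed case. Then $\Theta_{eb}(\tau_0,\varepsilon)\subseteq\Theta_{hb}(C_\kappa(1+\tau_0),\varepsilon)$, where $C_\kappa$ depends only on $\kappa$.
\end{itemize}
\end{proposition}

\begin{remark}\label{rem_strict}
By (ii), our credible ball has the coverage and size properties asserted in the main theorem of \cite{Bel}. The gain is strict. Let $\kappa_i=i^p$ and
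\[
\gamma=\frac{4p+2}{4p+1},\qquad\text{so that}\qquad \frac{V(i)}{S^2(n)}\asymp\Big(\frac i{n^\gamma}\Big)^{4p+1}.
\]
Take $m_1=2$, $m_{j+1}=\lceil m_j^\gamma\rceil$, $\theta_{m_j}^2=2^{-j}$, and all other coordinates zero. At least half of $b(n)$ lies in $(n,2n^\gamma]$, so $\theta\in\Theta_{wt}(L)$ for some $L$. On the other hand, for $\varepsilon^2=2^{2-j}m_{j+1}^{-2p-1}$ and large $j$ we have $(m_{j+1}-m_j)\varepsilon^2>\sum_{i>m_j}\theta_i^2/\kappa_i^2$. Therefore $\bar I\le m_j$, and EBR requires $\tau_0\ge\frac14(m_{j+1}/m_j)^{2p+1}$, which tends to infinity.
\end{remark}

\subsection{Lower bound for symmetric classes}

The next theorem applies to all confidence balls, credible or not.

\begin{theorem}[Lower bound]\label{th_lower}
For all $c,\delta>0$ and $K\ge1$ there is an $L=L(c,\delta,K)$ with the following property. Let $\Theta$ satisfy (S1) and $\Theta\not\subseteq\Theta_{wt}(L)$, or let $\Theta$ satisfy (S2) and $\Theta\not\subseteq\Theta_{et}(L)$. Then there is an $\varepsilon>0$ such that, for every ball $B(\tilde\theta,\tilde r)$,
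\[
2\sup_{\theta\in\Theta}\PP_\theta\big(\theta\notin B(\tilde\theta,\tilde r)\big)
+\sup_{\theta\in\ell_2}\PP_\theta\big(\tilde r\ge c\,r(\theta)\big)\ge1-\delta .
\]
\end{theorem}

\subsection{The main result: the largest coverage class}

\begin{theorem}[Characterization of coverable classes]\label{th_main}
For a symmetric set $\Theta\subseteq\ell_2$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Theta$ is coverable.
\item[(b)] $\Theta\subseteq\Theta_{et}(L)$ for some $L$.
\item[(c)] $\Theta\subseteq\bigcap_{\varepsilon>0}\Theta_{hb}(\tau,\varepsilon)$ for some $\tau$.
\item[(d)] For all $\alpha_1,\alpha_2\in(0,1)$ there are $C,c$ such that the credible ball of the DDM \eqref{ddm} satisfies \eqref{frame} for all $\varepsilon>0$.
\end{itemize}
Under (S1) they are also equivalent to $\Theta\subseteq\Theta_{wt}(L)$ for some $L$. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a) hold for every $\Theta\subseteq\ell_2$.
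\end{theorem}

\begin{proof}
Proposition \ref{prop_incl}(i) gives (b)$\Rightarrow$(c), Theorem \ref{th_upper} gives (c)$\Rightarrow$(d), and (d)$\Rightarrow$(a) is trivial. If (a) holds, apply Theorem \ref{th_lower} to the radius $C\tilde r$, with $Cc$ in place of $c$ and $\delta<1-2\alpha_1-\alpha_2$. This gives (b), and under (S1) it gives $\Theta\subseteq\Theta_{wt}(L)$.
\end{proof}

\begin{remark}
In the mildly ill-posed case the classes $\Theta_{et}(L)$ are themselves symmetric, up to the value of $L$. Let $\theta'$ be a signed permutation of $\theta\in\Theta_{et}(L)$ within dyadic blocks, and let $n'$ be the last index of the block containing $n$. If $(n,n']$ carries half of $b(n,\theta')$, the required inequality at $n$ is immediate. Otherwise $b(n,\theta')\le2b(n',\theta)$. Since $\kappa$, $S$ and $V$ vary by bounded factors within a block, the coefficients of $\theta$ exposed at $n'$ are then coefficients of $\theta'$ exposed at $n$, with a constant $C_pL$. Hence $\theta'\in\Theta_{et}(C_pL)$.
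\end{remark}

The polished tail condition of \cite{SVZ} uses windows of linear length. The first corollary gives the widest possible window.

\begin{corollary}[Optimal polished tail window]\label{cor_window}
Let $\kappa_i=i^p$, $L_0>1$, and let $g$ be nondecreasing with $g(n)\ge4n$. The class
\[
\Big\{\theta\in\ell_2:\ \sum_{i>n}\theta_i^2\le L_0\sum_{n<i\le g(n)}\theta_i^2\ \text{ for all }n\in\mathbb N\Big\}
\]
is coverable if and only if $g(n)=O(n^{(4p+2)/(4p+1)})$.
\end{corollary}

\begin{proof}
If $g(n)=O(n^\gamma)$, the class lies in some $\Theta_{wt}(L)$. Otherwise take $n$ with $g(n)/n^\gamma$ large. Let $j_1$ be the least integer with $2^{j_1}>n$, and let $j_2>j_1$ be the largest with $2^{j_2+1}\le g(n)$. Prescribe energies $F_j$ on the blocks $[2^j,2^{j+1})$ as follows: $F_{j_2}=1$, $F_j=0$ for all other $j>j_1$, and $F_j=(L_0-1)^{-1}\sum_{j'>j}F_{j'}$ for $j\le j_1$.

Every $\theta$ with these energies is in the class. Indeed, for $m<n$ the window $(m,4m]$ contains a whole block with index $j\le j_1$, and for $m\ge n$ the window $(m,g(m)]$ carries all of $b(m)$. At $n'=2^{j_1+1}-1<4n$, the bias $b(n')=1$ is carried by indices $i>g(n)/4$. Letting $g(n)/n^\gamma\to\infty$, we obtain a subclass that satisfies (S1) and lies in no $\Theta_{wt}(L)$.
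\end{proof}

\begin{corollary}[Severely ill-posed problems]
Let $\Theta$ be invariant under sign changes. If $\kappa_i=e^{a(i-1)}$ with $a>0$, then $\Theta$ is coverable if and only if there is a $q\in\mathbb N$ such that $b(n+q,\theta)\le(1-1/q)\,b(n,\theta)$ for all $n$ and all $\theta\in\Theta$. If $\kappa_{i+1}/\kappa_i\to\infty$, then $\Theta$ is coverable if and only if all its elements vanish beyond some fixed index.
\end{corollary}

\begin{proof}
In both cases (S2) holds with one-point blocks. In the first case, by \eqref{exposed} and \eqref{kappa_small}, exposed indices satisfy $i-n\le q(L)$, and all $i$ with $0<i-n\le q$ are exposed once $L\ge L(q)$. In the second case \eqref{kappa_small} fails for all $i>n$ once $n\ge n(L)$, which forces $b(n)=0$. Conversely, sequences vanishing beyond $N$ lie in $\Theta_{wt}(L)$ if $L^2\ge V(N)$.
\end{proof}

\subsection{Concluding remarks}

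\paragraph{Connection with the results of \cite{NS}}
Let $\kappa_i=1$ and $\|\theta\|_s^2=\sum_ii^{2s}\theta_i^2$. The self-similar class $\Theta_{ss}(\omega)$ of \cite{NS} consists of all $\theta$ such that, for some $s\in[s_{\min},s_{\max}]$, we have $0<b_0\le\|\theta\|_s\le B_0$ and
\[
\sum_{2^{q(1-\omega)}\le i\le2^q}\theta_i^2\ge2^{2s+5}\|\theta\|_s^2\,2^{-2qs}\quad\text{for all integers }q\ge q_0 .
\]
The problem there is to find a confidence set, not depending on $b_0,B_0,q_0$, that has asymptotic coverage over this class and diameter of order $\varepsilon^{2s/(2s+1)}$. By Corollary~1 of \cite{NS}, this is impossible if $\omega>1/2$ and $s_{\max}>2s_{\min}$. Their construction needs $\omega<s/(2s+1/2)$. Since $r(\theta)=O(\varepsilon^{2s/(2s+1)})$ on Sobolev balls, Theorem \ref{th_upper} and the next corollary settle all remaining cases. Our coverage is conservative, whereas theirs is asymptotically exact in its range.

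\begin{corollary}
If $\omega\le1/2$, then $\Theta_{ss}(\omega)\subseteq\Theta_{hb}(96,\varepsilon)$ for all sufficiently small $\varepsilon$. For such $\varepsilon$, the credible ball satisfies \eqref{frame} over $\Theta_{ss}(\omega)$ with $C,c$ depending only on $\alpha_1,\alpha_2$.
\end{corollary}

\begin{proof}
Here $n_k=2^k$ and $V(i)=i$. Let $q=\max\{q_0,2k+1\}$ and let $F$ be the energy on $(2^k,2^q]$. Then $F\ge\|\theta\|_s^22^{-2qs}\ge b(2^q)$, so $b(n_k)\le2F$. If $q=2k+1$, then $v_k\ge w_{k,k+1}-32\rho_k\ge\frac23F-32\rho_k$, whence $b(n_k)\le3v_k+96\rho_k$. Otherwise $v_k\ge\frac23F-16q_0\rho_{q_0}$ and $F\ge b_0^22^{-2q_0s_{\max}}$, so that $b(n_k)\le6v_k$ for small $\varepsilon$.
\end{proof}

\paragraph{The hypotheses of the main result}
One might hope for a largest scale of coverable classes without any symmetry, or for an analogue of Theorem \ref{th_main} at a fixed noise level. Neither exists.

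\begin{proposition}\label{prop_limits}
\begin{itemize}
\item[(i)] Every one-point set is coverable, but $\ell_2$ is not a countable union of coverable sets.
\item[(ii)] In the direct case there is a coverable set, invariant under sign changes, that lies in no $\Theta_{et}(L)$.
\item[(iii)] Consider the direct case with $\varepsilon=1$. For every ball $B(\tilde\theta,\tilde r)$ with $\PP_0(\tilde r<\infty)=1$ there is a set $\Theta$ satisfying (S1) such that
\[
\inf_{\theta\in\Theta}\PP_\theta\big(\theta\in B(\tilde\theta,C\tilde r)\big)=0\quad\text{for all }C>0,
\]
whereas another ball satisfies \eqref{frame} over $\Theta$ for all $\alpha_1,\alpha_2\in(0,1)$ and suitable $C,c$.
\end{itemize}
\end{proposition}

For sets that are not symmetric or that depend on $\varepsilon$, we claim only that HBR is sufficient.

\section{Proofs}\label{sec_proofs}

\subsection{Proof of Theorem \ref{th_upper}}

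\paragraph{Step 1: exponential moments for one coordinate}
\begin{lemma}\label{lem_mgf}
Let $Y\sim N(a,1)$, $t\ge0$, $Z=(Y^2-t)_+$ and $0\le\lambda\le1/4$. Then
\begin{align*}
\log\EE_ae^{\lambda(Z-\mu(t))}&\le2\lambda a^2+8\lambda^2e^{-t/2},\\
\log\EE_ae^{-\lambda(Z-\mu(t))}&\le-\lambda\big(\tfrac23a^2-t\big)_++8\lambda^2e^{-t/2}.
\end{align*}
\end{lemma}

\begin{proof}
For $a=0$ and $z\ge0$ we have $\PP_0(Z>z)\le e^{-(t+z)/2}$. Hence $\mu(t)\le2e^{-t/2}$ and, by $\log y\le y-1$,
\begin{align*}
\log\EE_0e^{\pm\lambda(Z-\mu(t))}&\le\EE_0(e^{\lambda Z}-1-\lambda Z)\\
&\le e^{-t/2}\int_0^\infty\lambda(e^{\lambda z}-1)e^{-z/2}dz=\frac{4\lambda^2e^{-t/2}}{1-2\lambda}\le8\lambda^2e^{-t/2}.
\end{align*}
It remains to compare $\EE_a$ with $\EE_0$. Write $e^{\lambda Z}=e^{\lambda Y^2}f(Y)$, where $f(y)=e^{-\lambda\min\{y^2,t\}}$ is even and nonincreasing in $|y|$. With $s^2=(1-2\lambda)^{-1}\le2$, completing the square and using Anderson's inequality gives
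\[
\EE_ae^{\lambda Z}=s\,e^{\lambda a^2s^2}\,\EE f(as^2+s\xi_1)\le s\,e^{2\lambda a^2}\,\EE f(s\xi_1)=e^{2\lambda a^2}\EE_0e^{\lambda Z}.
\]
Anderson's inequality also gives $\EE_ae^{-\lambda Z}\le\EE_0e^{-\lambda Z}$. Finally, $Y^2-t\le Z\le Y^2$ implies
\[
\EE_ae^{-\lambda Z}\le e^{\lambda t-\lambda a^2/(1+2\lambda)}\EE_0e^{-\lambda Y^2}\le e^{-\lambda(\frac23a^2-t)}\EE_0e^{-\lambda Z}.\qedhere
\]
\end{proof}

\paragraph{Step 2: deviations of $T_{k,l}$}
Since $\kappa_i^4=V(i)-V(i-1)$,
\begin{equation}\label{sum_thr}
\sum_i\kappa_i^4e^{-t_{l,i}/2}\le\int_0^\infty\min\{1,(4^l/y)^2\}\,dy=2\cdot4^l .
\end{equation}
In particular $\sum_i\sigma_i^2\mu(t_{l,i})<\infty$, so $T_{k,l}$ is well defined with values in $(-\infty,\infty]$. For $i\in J_{k,l}$ apply Lemma \ref{lem_mgf} with $a=\theta_i/\sigma_i$ and $\lambda_i=\sigma_i^2/(4\rho_l)\le1/4$. By \eqref{sum_thr}, $\sum_i8\lambda_i^2e^{-t_{l,i}/2}\le1$. Independence and Fatou's lemma give
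\[
\EE_\theta\exp\Big\{\frac{T_{k,l}-2b(n_k)}{4\rho_l}\Big\}\le e,\qquad
\EE_\theta\exp\Big\{\frac{w_{k,l}-T_{k,l}}{4\rho_l}\Big\}\le e .
\]
Consequently, for all $y$,
\begin{equation}\label{dev}
\PP_\theta\big(T_{k,l}\ge2b(n_k)+4\rho_ly\big)\le e^{1-y},\qquad
\PP_\theta\big(T_{k,l}\le w_{k,l}-4\rho_ly\big)\le e^{1-y}.
\end{equation}

\paragraph{Step 3: deviations of $\hat b_k$}
We use that $e^{-y}\le y^{-2}$ for $y>0$. By the first bound in \eqref{dev}, for $x>0$,
\begin{equation}\label{b_up}
\PP_\theta\big(\hat b_k>2b(n_k)+4x\rho_k\big)\le\sum_{j\ge0}e^{1-2j-x2^{-j}}
\le\frac e{x^2}\sum_{j\ge0}\Big(\frac4{e^2}\Big)^j\le\frac6{x^2}.
\end{equation}
Now let $v_k>0$, and let $j$ attain the maximum in its definition. If $\hat b_k<v_k/2$, then $T_{k,k+j}<w_{k,k+j}-8j\rho_{k+j}-v_k/2$. By the second bound in \eqref{dev},
\begin{equation}\label{b_low}
\PP_\theta(\hat b_k<v_k/2)\le\exp\Big\{1-2j-\frac{v_k}{8\rho_{k+j}}\Big\}\le174\,\frac{\rho_k^2}{v_k^2}.
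\end{equation}

\paragraph{Step 4: the size relation}
Fix $x\ge2$ and write $r=r(\theta)$. Let $I_o$ attain the minimum in \eqref{oracle}, and let $k$ be the least integer with $2^k\ge S(I_o)$. Then $\rho_k\le2\varepsilon^2S(I_o)$ and $b(n_k)\le b(I_o)$. Outside the event in \eqref{b_up} we have $\hat R\le(1+4x)\rho_k+2b(n_k)\le10xr^2$. So for all $\theta\in\ell_2$ the event
\[
A_1=\{\hat R\le10xr^2\}
\]
satisfies $\PP_\theta(A_1^c)\le6/x^2$. By \eqref{median}, the choice $x=c^2/21$ gives the second claim of the theorem. If $c^2<42$, that claim is trivial for large $C_0$.

\paragraph{Step 5: the bias of the center}
From now on $\theta\in\Theta_{hb}(\tau,\varepsilon)$. Let
\[
A_2=\{b(n_k)\le\tau x(\rho_k+\hat b_k)\text{ for all }k\ge0\},\qquad y_k=\frac{b(n_k)}{\tau\rho_k}.
\]
Suppose the inequality in $A_2$ fails at $k$. Then $y_k>x\ge2$, and HBR implies both $\hat b_k<v_k/2$ and $v_k/\rho_k\ge y_k-1\ge y_k/2$. Since $y_{k+1}\le y_k/2$, \eqref{b_low} yields
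\[
\PP_\theta(A_2^c)\le\sum_{k:\,y_k>x}\frac{696}{y_k^2}\le\frac{928}{x^2}.
\]
On $A_2$ we have
\begin{equation}\label{bias_center}
b(\hat I)\le\tau x\hat R,\qquad r^2\le\rho_{\hat k}+b(\hat I)\le2\tau x\hat R .
\end{equation}

\paragraph{Step 6: the stochastic error of the center}
Let $\mathcal K=\{k:r^2/(4\tau x)\le\rho_k\le10xr^2\}$ and
\[
A_3=\Big\{\sum_{i\le n_k}\sigma_i^2\xi_i^2\le\tau x\rho_k\text{ for all }k\in\mathcal K\Big\}.
\]
We have $\sum_{i\le n_k}\sigma_i^2\le\rho_k$, and $(1-2\lambda)^{-1/2}\le e^{2\lambda}$ for $0\le\lambda\le1/4$. Therefore $\EE\exp\{\sum_{i\le n_k}\sigma_i^2\xi_i^2/(4\rho_k)\}\le e^{1/2}$, and
\[
\PP_\theta(A_3^c)\le\big(1+\log_2(40\tau^2x^2)\big)e^{1/2-\tau x/4}\le C_1/x^2
\]
with an absolute constant $C_1$.

\paragraph{Step 7: the coverage relation}
Suppose that $A_1\cap A_2\cap A_3$ occurs, and let $k$ be the largest integer with $\rho_k\le\hat R$. Then $k\ge\hat k$, and $k\in\mathcal K$ by \eqref{bias_center} and the definition of $A_1$. Using \eqref{median}, we get
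\[
\|\hat\theta-\theta\|^2\le\sum_{i\le n_k}\sigma_i^2\xi_i^2+b(\hat I)\le2\tau x\hat R\le22\tau x\hat r^2 .
\]
The choice $x=C^2/(22\tau)$ gives the first claim. If $C^2<44\tau$, that claim is trivial for large $C_0$. \qed

\subsection{Proof of Proposition \ref{prop_incl}}

\paragraph{Part (i)}
Let $\theta\in\Theta_{et}(L)$, $j=\lceil\log_2L\rceil$ and $\tau=48Lj2^j\le96L^2\log_2(2L)$. Fix $k$, and put $n=n_k$ and $l=k+j$, so that $LS(n)\le2^l$. We may assume $b(n)>\tau\rho_k$, and then $b(n)/S(n)\ge12L\varepsilon^2$.

By \eqref{kappa_small}, all indices exposed at $n$ belong to $J_{k,l}$. For those of the first kind $t_{l,i}=0$. For those of the second kind,
\[
\theta_i^2\ge12\sigma_i^2\log\big(V(i)/S^2(n)\big)\ge3t_{l,i}\sigma_i^2 .
\]
So each exposed index contributes at least $\theta_i^2/3$ to $w_{k,l}$. Hence
\[
b(n)\le3Lw_{k,l}\le3L(v_k+16j2^j\rho_k)\le\tau(\rho_k+v_k).
\]

\paragraph{Part (ii)}
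Let $\theta\in\Theta_{eb}(\tau_0,\varepsilon)$, fix $k$ and put $n=n_k$. If $n\ge\bar I$, then $b(n)\le\tau_0\rho_k$. So let $n<\bar I$, and let $F$ be the energy on $(n,\bar I]$.

By the definition of $\bar I$, $\sum_{m<i\le\bar I}(\theta_i^2/\sigma_i^2-1)\ge0$ for $1\le m<\bar I$. As $\sigma_i$ is nondecreasing, summation by parts gives $\sum_{n<i\le\bar I}(\theta_i^2-\sigma_i^2)\ge0$. Thus
\[
\varepsilon^2S(\bar I)\le F+\rho_k,\qquad b(n)=F+b(\bar I)\le(1+\tau_0)(F+\rho_k).
\]
By assumption, $c_\kappa=\sup_m\{32\sqrt{V(m)}\log_2(2\sqrt{V(m)})-S(m)/3\}$ is finite, and it is positive. Let $l\ge k$ be the least integer with $4^l\ge V(\bar I)$. Then $w_{k,l}\ge\frac23F$. Either $l=k$ or $2^l<2\sqrt{V(\bar I)}$, so in both cases
\[
16(l-k)\rho_l\le\varepsilon^2\big(S(\bar I)/3+c_\kappa\big)\le F/3+(1/3+c_\kappa)\rho_k .
\]
Hence $F\le3v_k+(1+3c_\kappa)\rho_k$, and the claim holds with $C_\kappa=3+3c_\kappa$. \qed

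\subsection{Proof of Theorem \ref{th_lower}}

\paragraph{Step 1: reduction to Proposition \ref{prop_general}}
In case (S1), the word ``exposed'' refers in this proof to indices of the first kind only. Put $M=L^{1/3}$, and let $L$ be so large that $L\ge4KM$ and $M>4c^2$. By assumption there are $\theta\in\Theta$ and $n\in\mathbb N$ such that, with $b=b(n,\theta)>0$,
\begin{equation}\label{violation}
\sum_{i\text{ exposed at }n}\theta_i^2<b/L .
\end{equation}
Choose the noise level $\varepsilon^2=b/(MS(n))$. Call a block $H$ \emph{far} if
\[
Q_H:=V(\max H)/S^2(n)>L^2 .
\]
Every index $i>n$ that is not exposed lies in a far block. In each far block we shall choose a set $D_H\subseteq H\cap(n,\infty)$ containing all such indices of $H$. Let $\beta_Hb$ be the energy of $\theta$ on $D_H$, so that $\sum_H\beta_H\le1$.

Let $u$ be obtained from $\theta$ by setting the coordinates in $\bigcup_HD_H$ to zero, and let $h=\|\theta-u\|^2$. By \eqref{violation},
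\[
h\ge b/2,\qquad r^2(u)\le b/M+b/L\le4h/M .
\]
Suppose we have a symmetric random vector $\zeta$ with $\|\zeta\|^2=h$, $u+\zeta\in\Theta$ and
\begin{equation}\label{goal}
\log\EE e^{2W}\le4eKM^2/L=4eKL^{-1/3}.
\end{equation}
Apply Proposition \ref{prop_general} with $\eta=4c^2/M$. The event $\tilde r^2>\eta h$ implies $\tilde r\ge c\,r(u)$, and $2\eta+2\Delta\le\delta$ for $L\ge L(c,\delta,K)$. This gives the theorem, so it remains to construct $D_H$ and $\zeta$.

\paragraph{Step 2: the case (S1)}
Take $D_H=H\cap(n,\infty)$. Since $V(n)\le S^2(n)$,
\[
V_H:=\sum_{i\in D_H}\kappa_i^4\ge(Q_H/K-1)S^2(n)\ge\frac{L^2S^2(n)}{2K}.
\]
For $i\in D_H$ let $\zeta_i=\pm\kappa_i^2\sqrt{\beta_Hb/V_H}$ with independent uniform signs, and let $\zeta_i=0$ elsewhere. Then $u+\zeta$ has the same block energies as $\theta$, so it belongs to $\Theta$. Using $\log\cosh y\le y^2/2$, we obtain
\[
\log\EE e^{2W}\le2\sum_i\frac{\zeta_i^4}{\sigma_i^4}=2\sum_H\frac{\beta_H^2b^2}{\varepsilon^4V_H}\le\frac{4KM^2}{L^2},
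\]
which implies \eqref{goal}.

\paragraph{Step 3: a lemma on random permutations}
\begin{lemma}\label{lem_perm}
Let $c_{ij}\ge0$, and let $\varsigma$ be a uniform random permutation of $\{1,\ldots,m\}$. Then $\EE\prod_i(1+c_{i\varsigma(i)})\le\exp\big(\frac em\sum_{i,j}c_{ij}\big)$.
\end{lemma}

\begin{proof}
Expand the product. A given matching of $k$ pairs $(i,j)$ occurs in $\varsigma$ with probability $(m-k)!/m!\le(m!)^{-k/m}\le(e/m)^k$. The sum of $\prod c_{ij}$ over all such matchings is at most $(\sum_{i,j}c_{ij})^k/k!$. Now sum over $k$.
\end{proof}

\paragraph{Step 4: the sets $D_H$ in the case (S2)}
For a far block put $d_H=S(n)/\kappa_H^2$. By (S2),
\begin{equation}\label{block}
Q_Hd_H^2\le K|H| .
\end{equation}
Define
\[
D_H=\Big\{i\in H:\ i>n,\ \theta_i^2<\frac{Kb}{Ld_H}\log Q_H\Big\}.
\]
Since $\kappa_i^2\le K\kappa_H^2$ on $H$, this set contains all indices $i>n$ of $H$ that are not exposed.

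We check that $D_H$ fills at least half of the block. The indices $i>n$ in $H\setminus D_H$ are exposed and satisfy $\theta_i^2\ge b/(Ld_H)$. By \eqref{violation} there are at most $d_H$ of them. There are also at most $d_H$ indices $i\le n$ in $H$, because each contributes at least $\kappa_H^2$ to $S(n)$. By \eqref{block}, $2d_H\le2\sqrt{K|H|}/L\le|H|/2$. Hence $|D_H|\ge|H|/2$.

\paragraph{Step 5: the vector $\zeta$ in the case (S2)}
Independently for each far block, permute the coordinates $(\theta_i,\,i\in D_H)$ uniformly at random and give them independent uniform signs. Let $\zeta$ be the resulting vector, with zeros outside $\bigcup_HD_H$. Then $u+\zeta\in\Theta$ and $\|\zeta\|^2=h$.

For $i\in D_H$ put $a_i=|\theta_i|/(\varepsilon\kappa_H)$. Then $a_i^2=Md_H\theta_i^2/b$, so that
\[
a_i^2\le\frac{KM}L\log Q_H\le\frac14\log Q_H,\qquad \sum_{i\in D_H}a_i^2=Md_H\beta_H .
\]
Averaging over the signs and using $\sigma_i\ge\varepsilon\kappa_H$, we obtain
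\[
\EE e^{2W}\le\prod_H\EE\prod_{i\in D_H}\cosh(2a_ia_{\varsigma(i)}),
\]
where $\varsigma$ is a uniform permutation of $D_H$. The infinite product is justified by bounded convergence, as $\sum_i|\zeta_i\zeta_i'|/\sigma_i^2\le h/\varepsilon^2$. From $\cosh y-1\le y^2e^{|y|}/2$ we get $\cosh(2a_ia_j)-1\le2a_i^2a_j^2Q_H^{1/2}$. Lemma \ref{lem_perm} and \eqref{block} now give
\[
\log\EE e^{2W}\le\sum_H\frac{4e\,Q_H^{1/2}M^2d_H^2\beta_H^2}{|H|}
\le4eKM^2\sum_H\frac{\beta_H^2}{Q_H^{1/2}}\le\frac{4eKM^2}L .
\]
This is \eqref{goal}. \qed

\subsection{Proof of Proposition \ref{prop_limits}}

\paragraph{Part (i)}
The set $\{\theta\}$ is covered by $B(\theta,0)$. By Baire's theorem it remains to show that a coverable set $\Theta$ is nowhere dense. The map $\theta\mapsto\PP_\theta$ is continuous in total variation. So the ball of radius $C\tilde r+\varepsilon$ has coverage $1-\alpha_1$ over the closure of $\Theta$, and it satisfies the size relation with the constant $c'=Cc+1$.

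Suppose the closure has an interior point. Then it contains a sphere $\{u+z:\|z\|^2=h\}$, where $u$ vanishes beyond some $n$. Choose $\eta>0$ with $2\eta<1-2\alpha_1-\alpha_2$, and $\varepsilon$ with $c'^2\varepsilon^2S(n)\le\eta h$. Take $\zeta_i=\pm\kappa_i^2\sqrt{h/V(N)}$ for $i\le N$, with independent uniform signs. Then $\log\EE e^{2W}\le2h^2/(\varepsilon^4V(N))\to0$ as $N\to\infty$, which contradicts Proposition \ref{prop_general}.

\paragraph{Part (ii)}
Choose $m_1<m_2<\ldots$ with $(\log m_{j+1})/m_j\to\infty$. Let $\Theta$ consist of all $\theta$ with $\theta_{m_j}=\pm2^{-j}$ and zeros elsewhere. For fixed $L$ and large $j$ no index is exposed at $m_j$. Estimating each sign by the sign of $X_{m_j}$ has quadratic risk at most $\sum_j4^{1-j}\exp\{-4^{-j}/(2\varepsilon^2)\}=O(\varepsilon^2)$, uniformly in $\varepsilon$. So $\Theta$ is coverable with $\tilde r=\varepsilon$.

\paragraph{Part (iii)}
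Choose integers $1\le l_1<l_2<\ldots$ such that $e^{2m^2}(\PP_0(A_m)+4^{-l_m})\to0$, where $A_m=\{\tilde r^2>2^{l_m/2}\}$. Put $H_m=[4^{l_m},2\cdot4^{l_m})$ and $F_m=m2^{l_m}\le4^{l_m}$. Let $\Theta$ be the union over $m$ of the spheres of vectors supported on $H_m$ with energy $F_m$.

Let $\zeta$ have independent uniform coordinates $\pm\sqrt{F_m/|H_m|}$ on $H_m$. Then $W=\langle\zeta,\zeta'\rangle$ satisfies $\EE W^2=m^2$ and $\EE e^{2W}\le e^{2m^2}$. For fixed $C$ and large $m$, outside $A_m$ any two points $z,z'$ of the $m$-th sphere that lie in $B(\tilde\theta,C\tilde r)$ satisfy $\langle z,z'\rangle\ge F_m/2$. Write the average coverage probability as $\EE_0\int\mathrm 1\{z\in B(\tilde\theta,C\tilde r)\}\Lambda_z\,\pi(dz)$ and split it according to $A_m$. By the Cauchy--Schwarz and Chebyshev inequalities, it is at most
\begin{multline*}
\big(\PP_0(A_m)\,\EE e^W\big)^{1/2}+\big(\EE[e^W\mathrm 1\{W\ge F_m/2\}]\big)^{1/2}\\
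\le\big(e^{m^2}\PP_0(A_m)\big)^{1/2}+\big(e^{2m^2}4^{1-l_m}\big)^{1/4}\to0 .
\end{multline*}

For the other ball take the center $0$ and the radius $r_*$ given by
\[
r_*^2=\sup\big(\{1\}\cup\{F_m:U_m\ge F_m/2\}\big),\qquad U_m=\sum_{i\in H_m}(X_i^2-1).
\]
If $\theta$ has energy $F$ on $H_m$, then $U_m$ has mean $F$ and variance $2\cdot4^{l_m}+4F$. On the $m$-th sphere, Chebyshev's inequality gives $\PP_\theta(r_*<\|\theta\|)\le24/m^2$. The first $m_0$ spheres are covered with certainty if $C^2\ge F_{m_0}$. This proves the coverage relation.

Finally let $\theta\in\ell_2$, $c\ge2$ and $F_m\ge c^2r^2(\theta)$. The oracle index is at most $r^2(\theta)<4^{l_m}$, so $F\le r^2(\theta)\le F_m/4$ and $\PP_\theta(U_m\ge F_m/2)\le48/m^2$. Hence $\PP_\theta(r_*\ge c\,r(\theta))\le\sum_{m:F_m\ge c^2}48/m^2$, which tends to zero as $c\to\infty$. \qed

\end{document}
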